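# A floor on sterile neutrino production in the early Universe for any lepton asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large lepton asymmetry can prevent the thermalization of a light sterile neutrino. We determine analytically how far this suppression can go. In the rate equations of resonant production, lepton number conservation limits the speed of the MSW resonance. Consequently, for any initial asymmetry, and for any later source of asymmetry that is not extremely fast, the sterile distribution averaged over neutrinos and antineutrinos exceeds at each momentum a fraction $\chi=\frac12[1-\exp(-0.258\,X^{4/7})]$ of the thermal one. Here $X=\sin^22\theta\,(|\delta m^2|\cos2\theta/{\rm eV}^2)^{3/4}$, and the coefficient refers to mixing with $\nu_e$. At small $X$ the momentum dependent form of the bound is optimal. The relic density then gives a limit on the mixing that does not depend on the asymmetry, for example $\sin^22\theta\lesssim10^{-3}$ at a mass of 100 eV. For the large angles of the eV scale anomalies, where the rate equations are not under control, we derive a second bound from the 3+1 density matrix equations, with arbitrary phases and a given maximum asymmetry.

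## I. INTRODUCTION

A sterile neutrino that mixes strongly enough to be seen in a short baseline experiment is also produced efficiently in the early Universe. Di Bari [1] showed that the four neutrino models allowed by the data of 2001 lead to $\Delta N_\nu^{\rm tot}\simeq1$, against a cosmological bound of 0.3. Full thermalization has since been confirmed by numerical solutions of the momentum dependent 3+1 kinetic equations [2,3].

These results assume a small lepton asymmetry. A large one suppresses the mixing in matter [4], and in [1] values of $10^{-5}$–$10^{-4}$ were expected to remove the production altogether. Numerical work [5–8] later raised the required value to about $10^{-2}$.

The asymmetry also drives a resonant conversion [9]. Abazajian, Bell, Fuller and Wong [10] found that this conversion consumes the asymmetry and cannot proceed smoothly, and they discussed the resulting relic density (see also [11]). Kishimoto, Fuller and Smith [12] solved the evolution through the non-adiabatic stage. Their description of the feedback is the closest antecedent of our work.

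These calculations follow chosen initial asymmetries. Here we find the smallest sterile population that *any* history of the asymmetry can leave. We are not aware of an earlier bound of this kind. The reason for it is simple. If the potential becomes small early, collisions have time to produce sterile neutrinos. If it becomes small late, the resonance is slow and converts them directly.

In section II we recall the relevant observations. In section III we derive the bound for two neutrino mixing, show that it can be reached, and discuss its range of validity. In section IV we add further flavors, further sterile states and phases. In section V we obtain limits on the mixing parameters, and in section VI we conclude.

## II. COSMOLOGICAL OBSERVATIONS

Nuclear abundances, CMB anisotropies and baryon acoustic oscillations together now give $N_{\rm eff}=2.990\pm0.070$, and $\Delta N_{\rm eff}<0.107$ at 95% c.l. [13]. A thermalized sterile neutrino is thus strongly excluded, while a partially populated one remains viable [14].

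With a large asymmetry, however, the radiation density is a poor measure of the sterile population. Conversions after neutrino decoupling leave it unchanged, and distortions of the $\nu_e$ spectra can move the helium abundance in either direction [1,10]. The mass density admits no such cancellation. A stable state of mass $m$, with a distribution equal to $\chi$ times the thermal one [15], contributes

$$
\Omega_sh^2=\frac{m_{\rm eff}}{94\ {\rm eV}},\qquad m_{\rm eff}=\chi\,m. \tag{1}
$$

The measured dark matter density requires $m_{\rm eff}\le11.3$ eV. For light states Planck finds $m_{\rm eff}<0.65$ eV at 95% c.l., with a prior of 10 eV on the equivalent thermal mass [16]. Our aim is therefore a lower bound on the whole sterile spectrum.

## III. ACTIVE-STERILE NEUTRINO MIXING

### A. Kinetic equations

Consider $\nu_\alpha\leftrightarrow\nu_s$ mixing, and write $s=\sin2\theta$, $c=\cos2\theta>0$ and $m=\sqrt{|\delta m^2|}$. In numerical formulas $m$ is in eV and the temperature $T$ is in MeV. We use $y=p/T$ and $f(y)=1/(e^y+1)$. The sterile neutrino and antineutrino distributions are $fF_+$ and $fF_-$.

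For 10.75 degrees of freedom, the expansion rate, the collision rate [17] and the vacuum frequency are

$$
H=4.458\times10^{-22}\,T^2\ {\rm MeV},\qquad \Gamma=\gamma\,G_F^2\,y\,T^5,\qquad \Delta=\frac{|\delta m^2|}{2yT}, \tag{2}
$$

with $\gamma=1.27\ (0.92)$ for $\alpha=e\ (\mu,\tau)$, and $\dot T=-HT$. As in [1], the total asymmetry $L=L_{\nu_\alpha}+L_{\nu_e}+L_{\nu_\mu}+L_{\nu_\tau}$ is normalized to the photon density $n_\gamma$. It gives the potential $V=\sqrt2G_Fn_\gamma L$, and we define

$$
x\equiv\frac{V}{c\Delta}=\frac{L\,y\,T^4}{0.1244\,c\,m^2}. \tag{3}
$$

The mode $y$ is resonant when $|x|=1$, so the resonant momentum is $y_r=y/|x|$.

We adopt the standard rate equations of resonant production [18]:

$$
\dot F_\pm=R_\pm(1-F_\pm),\qquad R_\pm=\frac{\Gamma}{4}\,\frac{\tan^22\theta}{(1\mp x)^2+d^2}=\frac{\Omega}{\pi}\,\frac{d}{(1\mp x)^2+d^2}, \tag{4}
$$

$$
d=\frac{\Gamma}{2c\Delta},\qquad \Omega=\frac\pi2\,c\,\Delta\tan^22\theta. \tag{5}
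$$

For $\delta m^2<0$ the two rates are interchanged. Away from the resonance, Eq. (4) describes collisional production. Integrated across the resonance it gives the Landau-Zener exponent $\Omega/|\dot x|$, so the MSW conversion is included. The width $d$ is tiny, and we assume $d\ll1$ and $d\le\tan2\theta$.

Each converted neutrino removes two units from the total asymmetry. Hence

$$
\dot L=S-2\dot L_s,\qquad L_s=\int_0^\infty dy\,w(y)\,(F_+-F_-),\qquad w(y)=\frac{y^2f(y)}{4\zeta(3)}. \tag{6}
$$

The source $S(t)$ represents any other process that creates, destroys or redistributes lepton number. For a primordial asymmetry $S=0$.

We assume that these equations hold below a temperature $T_0$, fixed in Eq. (15). At $T_0$ the value of $L$ is arbitrary, and so are the occupations $0\le F_\pm\le1$. The function $L(t)$ is taken to be bounded, but it may grow, decrease or change sign.

With $\tau_\pm=\int R_\pm\,dt$, the final occupations obey $F_\pm\ge1-e^{-\tau_\pm}$. Since $(1-e^{-\tau_+})(1-e^{-\tau_-})\ge0$, it follows that

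$$
F_++F_-\ge1-e^{-(\tau_++\tau_-)}. \tag{7}
$$

We now fix $y$ and bound $\tau_++\tau_-$.

### B. A speed limit for the resonance

Let $R$ be the larger of $R_+$ and $R_-$. The quantity $\dot L_s$ is the difference of two non-negative terms, and neither exceeds $\int wR\,dy'$. This integral is dominated by the narrow peak at $y'=y_r$. Since the product $\Omega y$ is independent of momentum, we obtain

$$
|\dot L_s|\le\Omega\,y\,w(y_r)\,[1+O(d)]. \tag{8}
$$

Let $\eta=\sqrt{d(T_0)}$, and call *resonance window* the range $1-\eta\le|x|\le1+\eta$. Inside it $y_r=y\,[1+O(\eta)]$. Equations (3) and (6) give $\dot x/x=-4H+(S-2\dot L_s)/L$. Inside the window we therefore have

$$
|\dot x|\le\Omega\,(\kappa+\epsilon)\,[1+O(\eta)], \tag{9}
$$

where

$$
\kappa=\frac{2y\,w(y)}{|L|}\bigg|_{|x|=1}=\frac{T^4}{A},\qquad A=\frac{0.2992\,c\,m^2}{y^4f(y)},\qquad \epsilon=\sup\frac{4H+|S/L|}{\Omega}. \tag{10}
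$$

The supremum is taken over the times with $T\le T_0$ that the mode spends in the window.

The meaning of Eq. (9) is that the resonance can move quickly only by converting neutrinos. Both its speed and the conversion rate are proportional to $\Omega$, so that $\Omega$ cancels in their ratio.

To use this without assuming a linear or monotonic sweep, we introduce

$$
\Theta=\arctan\frac{1-|x|}{d}.
$$

Because $d\propto T^6$, we have $\dot d=-6Hd$. Inside the window, Eqs. (4) and (9) then give

$$
\dot\Theta=\frac{\pi R}{\Omega}\left[-\frac{d|x|}{dt}+6H(1-|x|)\right]\le\pi R\,(\kappa+\epsilon)\,[1+O(\eta)]. \tag{11}
$$

Suppose that the mode enters the window at $|x|=1+\eta$, at time $t_1$ and temperature $T_1$, and stays inside until it reaches $|x|=1-\eta$ at $t_2$. Then $\Theta$ increases by at least $\pi-2d(T_1)/\eta\ge\pi-2\eta$. Moreover $\kappa$ decreases with time. Integrating Eq. (11), we find

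$$
\int_{t_1}^{t_2}R\,dt\ge\frac{1-O(\eta)}{\kappa(T_1)+\epsilon}. \tag{12}
$$

### C. The minimum spectrum

Once the resonance has passed, the asymmetry no longer suppresses the total rate. Setting $b=1+x^2+d^2$, one has

$$
\frac1{(1-x)^2+d^2}+\frac1{(1+x)^2+d^2}=\frac{2b}{b^2-4x^2}.
$$

This is at least $2/(1+d^2)$ when $b\le4$, as one sees by cross multiplying. Using also $d\le\tan2\theta$, we obtain

$$
R_++R_-\ge\tfrac12\,s^2\,\Gamma\qquad{\rm for}\quad|x|\le1+\eta. \tag{13}
$$

Since $\Gamma/H\propto T^3$, the time integral of the right-hand side from the temperature $T$ onwards is

$$
\frac{s^2\Gamma}{6H}=B\,T^3,\qquad B=0.05086\,\gamma\,s^2\,y. \tag{14}
$$

The resonant contribution $1/\kappa=A/T^4$ and the collisional contribution $BT^3$ depend on the temperature in opposite ways. We define

$$
E\equiv\min_T\left(\frac A{T^4}+BT^3\right)=\frac{7\,A^{3/7}B^{4/7}}{3^{3/7}\,4^{4/7}},\qquad T_*=\left(\frac{4A}{3B}\right)^{1/7},\qquad T_0=\left(\frac74\right)^{1/3}T_*. \tag{15}
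$$

The minimum is at $T_*$, where the two terms equal $3E/7$ and $4E/7$. The temperature $T_0\simeq1.2\,T_*$ is chosen so that $BT_0^3=E$.

There are now two possibilities.

*The mode has $|x|<1+\eta$ at all $T\le T_0$.* Then Eqs. (13) and (14) give $\tau_++\tau_-\ge BT_0^3=E$.

*The mode has $|x|\ge1+\eta$ at some $T\le T_0$.* Since $L$ is bounded, $x\to0$ at late times. There is thus a last time $t_1$ at which $|x|=1+\eta$, and a first later time $t_2$ at which $|x|=1-\eta$. Equation (12) applies between them, and Eq. (13) applies at all $t\ge t_1$.

The two contributions can be added. Indeed, inside the window $s^2\Gamma/2\le2(\eta^2+d^2)R$, and therefore $R\ge s^2\Gamma/2+[1-O(\eta^2)]R$. Writing $\kappa_1=\kappa(T_1)$, we get

$$
\tau_++\tau_-\ge\frac{1-O(\eta)}{\kappa_1+\epsilon}+BT_1^3. \tag{16}
$$

If $\kappa_1E<1$, then $1/(\kappa_1+\epsilon)$ alone exceeds $E/(1+\epsilon E)$. If $\kappa_1E\ge1$, it is at least $(A/T_1^4)/(1+\epsilon E)$, and we can use Eq. (15). In every case

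$$
\tau_++\tau_-\ge\frac{E}{1+\epsilon E}\,[1-O(\eta)]. \tag{17}
$$

Both $\eta$ and $\epsilon E$ are normally negligible, as we check in subsection E. Inserting $A$ and $B$, we reach our main result: *for any history of the asymmetry with $\epsilon E\ll1$, and for either sign of $\delta m^2$, the solutions of Eqs. (4)–(6) end with*

$$
\boxed{\;F_+(y)+F_-(y)\ge1-e^{-E(y)},\qquad E(y)=C_\alpha\,X^{4/7}\,y^{-8/7}\,(e^y+1)^{3/7}\;} \tag{18}
$$

*where $X=s^2(c\,m^2)^{3/4}$ and $C_\alpha=0.2466\ (0.2051)$ for $\alpha=e\ (\mu,\tau)$.*

The momentum dependent factor is smallest where $y(1-f)=8/3$, that is at $y=2.825$, and there it equals 1.0497. Thus at every momentum

$$
\frac{F_++F_-}{2}\ge\chi\equiv\frac12\left[1-\exp\left(-k_\alpha X^{4/7}\right)\right],\qquad k_\alpha=0.258\ (0.215). \tag{19}
$$

The sterile population always contains a component of thermal shape with normalization $\chi$. Both its number density and its energy density are therefore at least $\chi$ times those of one thermal species.

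For $X\ll1$ we can also integrate Eq. (18) directly. Using $f^{4/7}\ge e^{-4y/7}(1-\frac47e^{-y})$, the number density in the same units satisfies, at leading order and for $\alpha=e$,

$$
N_s\ge\frac{C_e\,X^{4/7}}{3\zeta(3)}\int_0^\infty dy\,y^{6/7}f^{4/7}\ge0.167\,X^{4/7}. \tag{20}
$$

### D. A constant asymmetry reaches the minimum

We now show, by an asymptotic solution, that neither the exponent nor the coefficient of $E(y)$ can be improved. Take $\delta m^2>0$, $S=0$ and an initial asymmetry $L_0>0$, and consider small mixing with $d\ll E\ll1$.

In this limit the resonance is narrow and $\Omega/H\sim E/d\gg1$. The off-resonance terms change $L$ only by a relative amount that vanishes with $E$, and the evolution of $L$ reduces to the one studied in [12]. If the resonance moves at the rate $v=\dot y_r/y_r$, it converts a fraction $P=1-e^{-\Omega/v}$ of the neutrinos that it meets. Equations (3) and (6) become

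$$
v\,(1-\kappa P)=4H, \tag{21}
$$

with $\kappa$ and $\Omega$ evaluated at $y_r$.

While $\kappa<1$ the sweep is slow and $P\simeq1$. For small $y_r$ one then has $L=L_0-y_r^3/[12\zeta(3)]$ and $\kappa=y_r^3/[4\zeta(3)L]$. This stage ends when $\kappa=1$, at the momentum $y_1$ and the temperature $T_j$ given by

$$
y_1^3=3\zeta(3)\,L_0,\qquad T_j^4=\frac{0.598\,c\,m^2}{y_1^4}. \tag{22}
$$

This is the critical point found in [10]. For $L_0=0.04384$ and $cm^2=1$, Eq. (22) gives $y_1=0.54$ and $T_j=1.63$ MeV, close to the values 0.598 and 1.595 MeV reported there.

For $\kappa>1$, Eq. (21) requires $P\simeq1/\kappa$, and for $\kappa\gg1$ it gives $v\simeq\kappa\Omega\gg H$. The resonance thus jumps, at the fixed temperature $T_j$, to the second momentum $y_2$ at which $\kappa=1$. This momentum is determined by $y_2^4f(y_2)=y_1^4f(y_1)$, and it diverges as $y_1\to0$.

A mode with $y_1\ll y\ll y_2$ receives three contributions to $\tau_++\tau_-$. The jump gives $A/T_j^4$. Afterwards $|x|\le y/y_2$, and collisions give $BT_j^3\,[1+O(y^2/y_2^2)]$. Before the jump $y_r\le y_1(T_j/T)^4$, and collisions give only $BT_j^3\,O(y_1^2/y^2)$. Hence

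$$
F_++F_-\simeq\frac{A}{T_j^4}+BT_j^3. \tag{23}
$$

We can choose $L_0$ so that $T_j=T_*(y)$. This requires $y_1^4=\frac67E\,y^4f(y)$, which is small as assumed, and Eq. (23) then equals $E(y)$. *For each momentum, Eq. (18) is asymptotically saturated by a constant primordial asymmetry.*

The best $L_0$ depends on $y$, so the integrated bound (20) need not be saturated. In the solution above, the resonance turns $L_0/2$ into sterile neutrinos and collisions supply the rest. For $\alpha=e$,

$$
N_s\simeq\frac23L_0+\frac12\langle B\rangle T_j^3=0.185\,y_1^3+\frac{0.0692\,X}{y_1^3}, \tag{24}
$$

where $\langle B\rangle$ is the thermal average. The minimum is $N_s\simeq0.226\sqrt X$, at $L_0\simeq0.17\sqrt X$.

The least number density over all histories therefore lies between $0.167X^{4/7}$ and $0.226X^{1/2}$. These differ by a factor 1.7 at $X=0.04$ and by a factor 2.6 at $X=10^{-4}$. Raising $L_0$ beyond the optimal value increases the relic density.

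### E. Range of validity

The following estimates refer to $\alpha=e$ and $y=3$, for which $T_*=(0.54\,c\,m^2/s^2)^{1/7}$ MeV. Equation (2) is adequate when $T_*$ lies between about 1 and 20 MeV.

- **Thermal potential and resonance width.** We omitted the thermal potential $V_T\simeq-80\,G_F^2\,yT^5$ [10]. At $T_0$ one finds $|V_T|/\Delta\simeq3.5\times10^{-7}(s^2m^{1/3})^{-6/7}$ and $d\simeq0.008\,|V_T|/\Delta$. Both $|V_T|/\Delta$ and $\eta$ are below one percent for $s^2m^{1/3}\gtrsim10^{-5}$. What happens above $T_0$ plays no role in the bound.

- **Speed of the source.** At $T_0$ one has $\Omega/E\simeq3\pi H/(2d)$, and $\Omega/H$ grows afterwards. The condition $\epsilon E\ll1$ therefore holds if $|S/L|\ll H/d(T_0)$. For $m=1$ eV and $s^2=10^{-2}$, this allows the source to act within $10^{-5}$ of a Hubble time.

- **Active distributions.** We used $f$ for the active neutrinos. Suppose that their occupations lie instead between $e^{-\xi}f$ and $e^{\xi}f$, because of chemical potentials or depletion. Then $\kappa$ grows by at most $e^\xi$, and the final occupations fall by at most $e^{-\xi}$. The right-hand side of Eq. (18) is multiplied by no less than $e^{-10\xi/7}$.

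- **Coherence.** A rate equation describes the jump only if the potential changes little during one vacuum oscillation. At $T_*$ this requires

$$
\frac{\kappa\,\Omega}{\Delta}\simeq14\left(\frac{s^2}{m^2}\right)^{3/7}\ll1. \tag{25}
$$

Condition (25) fails for the large angles proposed at $m\sim1$ eV. There Eq. (18) remains a property of the rate equations, but we have not shown that it holds for the full density matrix. We treat that case in section IV B.

## IV. FOUR AND FIVE NEUTRINO MIXING

### A. Several conversion channels

Let the potential be diagonal in flavor, and let there be other active-sterile channels $j$, each obeying Eq. (4). They may involve other flavors or other sterile states. At leading order in the mixing, the phases do not appear in the rates.

Channel $j$ changes $L$ by $n_j=2$ units per conversion if it involves $\nu_\alpha$, and by $n_j=1$ otherwise. Its conversion rate obeys Eq. (8), in which $\Omega y=\pi m_j^2s_j^2/(4c_jT)$. Its resonance can be at any momentum, but $y^2f\le0.484$ everywhere. The speed limit (9) therefore holds with $\kappa$ multiplied by $1+0.484\,r/(y^2f)$, where

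$$
r=\sum_j\frac{n_j}{2}\,\frac{m_j^2s_j^2/c_j}{m^2s^2/c}. \tag{26}
$$

Additional channels into $\nu_s$ can only add to $\tau_\pm$. The rest of the derivation is unchanged, and Eq. (18) holds with

$$
E(y)\to E(y)\left[1+\frac{0.484\,r}{y^2f(y)}\right]^{-3/7}. \tag{27}
$$

*3+1 models.* We choose for $\alpha$ the flavor with the largest mixing, so that $r\le1$. At $y=3$ the exponent is reduced by no more than 28%.

*A second sterile neutrino.* In [1] a second state, with a similar $|\delta m^2|$ and a much smaller mixing, was proposed as a generator of asymmetry. Such a state has $r\ll1$. Whatever asymmetry it creates, it leaves the floor essentially unchanged.

Below about 10 MeV, active oscillations can generate off-diagonal potentials. The argument above does not cover these, except where their effect can be represented by $S$.

### B. Coherent 3+1 mixing

We can dispense with the rate equations, with the diagonal potential and with any limit on the speed of the source. The price is that the size of the asymmetry enters the bound.

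We use the density matrix equation [19] with collisions in relaxation form, neglecting the active mass splittings and $V_T$:

$$
\dot\rho=-i[\mathcal H,\rho]-\tfrac12\{\hat\Gamma,\rho-f\},\qquad \mathcal H=\Delta\,e_4e_4^\dagger+\hat V(t). \tag{28}
$$

Here $\hat\Gamma={\rm diag}(\Gamma_e,\Gamma_\mu,\Gamma_\mu,0)$. The heavy state is $e_4=(u\sin\theta,\cos\theta)$, where $u$ is an arbitrary complex unit vector in the active space. The potential $\hat V(t)$ is any Hermitian matrix on that space with

$$
\|\hat V\|\le V_{\max}=\sqrt2\,G_Fn_\gamma L_{\max}.
$$

In particular, it may be the self-consistent potential of the neutrinos themselves.

Initially the active states are thermal and the sterile one is empty. Equation (28) is then solved by $\rho=f(1-\psi\psi^\dagger)$, where $\psi=(a,a_s)$ starts from $(0,1)$. Up to a common phase,

$$
i\dot a=(D-\tfrac i2\hat\Gamma)\,a+g\,u\,a_s,\qquad i\dot a_s=g\,u^\dagger a, \tag{29}
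$$

with $g=s\Delta/2$ and $Du=(-c\Delta+\hat V)u$.

Define

$$
z=\frac{|a|^2}{|\psi|^2},\qquad q=\frac{{\rm Im}(u^\dagger a\,a_s^*)}{|\psi|^2}.
$$

The norm obeys $-d\ln|\psi|^2/dt\ge\Gamma_\mu z$, so we need a lower bound on the time average of $z$. We obtain it from the evolution of the coherence $q$, a device familiar from the theory of hypocoercivity [20].

Equation (29) gives

$$
\frac{d}{dt}(u^\dagger a\,a_s^*)=-i\,u^\dagger(D-\tfrac i2\hat\Gamma)a\,a_s^*-ig\left(|a_s|^2-|u^\dagger a|^2\right).
$$

We take the imaginary part and use $|u^\dagger a|\le|a|$. The change of normalization adds at most $\Gamma_e\sqrt z$ to $\dot q$. With $W=c\Delta+V_{\max}+\frac32\Gamma_e$, we find

$$
\dot q\le W\sqrt z-g(1-2z)\le-\frac g2+\frac{W^2+4g^2}{2g}\,z, \tag{30}
$$

where the last step uses $W\sqrt z\le g/2+W^2z/(2g)$.

Neglecting $\Gamma_e$ next to $\Delta+V_{\max}$, we have $W^2+4g^2\le\Delta^2(1+\lambda)^2$, where $\lambda=V_{\max}/\Delta\propto T^4$. Equation (30) then yields

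$$
-\ln|\psi|^2\ge\frac{s^2}{4}\int\frac{\Gamma_\mu\,dt}{(1+\lambda)^2}+\int\phi\,\dot q\,dt,\qquad \phi=\frac{s\,\Gamma_\mu}{\Delta(1+\lambda)^2}. \tag{31}
$$

The function $\phi$ has a single maximum and vanishes at both ends, while $|q|\le1/2$. After an integration by parts, the last term is at most $\max\phi=O(s\,d)$ in modulus, and is negligible.

The first term follows from $\int_0^\infty\lambda^{-1/4}(1+\lambda)^{-2}d\lambda=\pi/(2\sqrt2)$. The final occupation of the heavy state, relative to $f$, is $F_4=1-|e_4^\dagger\psi|^2\ge1-|\psi|^2$. Thus, for neutrinos and antineutrinos separately,

$$
F_4(y)\ge1-\exp\left[-4.0\times10^{-3}\;\frac{s^2\,m^{3/2}\,y^{1/4}}{L_{\max}^{3/4}}\right]. \tag{32}
$$

*This holds for all phases and for any time dependence and flavor structure of the potential.* At the BEST best fit, $\delta m^2=3.3\ {\rm eV}^2$ and $s^2=0.42$ [21], an asymmetry $L_{\max}=0.05$ leaves $F_4\gtrsim0.05$ at $y=3$.

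## V. LIMITS ON THE MIXING PARAMETERS

The table gives the floor (19) for $\nu_e\leftrightarrow\nu_s$ mixing. Without an asymmetry, all four examples would be fully thermalized [1].

| $m$ (eV) | $\sin^22\theta$ | $X$ | $T_*$ (MeV) | $\chi$ | $\chi m$ (eV) | Eq. (25) |
|---|---|---|---|---|---|---|
| 1.14 | 0.047 | 0.056 | 1.5 | 0.024 | 0.028 | 3 |
| 1.82 | 0.42 | 0.84 | 1.2 | 0.10 | 0.19 | 6 |
| 10 | $10^{-2}$ | 0.32 | 3.4 | 0.062 | 0.62 | 0.3 |
| 100 | $10^{-3}$ | 1.0 | 9.1 | 0.11 | 11 | 0.014 |

The first two rows are the benchmark of [2] and the BEST best fit. They violate condition (25) and are only indicative.

Let the sterile state be the heavy one, with mass $m$. An observational limit $m_{\rm eff}\le m_*$, with $m>2m_*$, implies

$$
\sin^22\theta\,(\cos2\theta)^{3/4}\le m^{-3/2}\left[-\frac1{k_\alpha}\ln\left(1-\frac{2m_*}{m}\right)\right]^{7/4}. \tag{33}
$$

For $m\gg m_*$ and $\alpha=e$ this becomes

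$$
\sin^22\theta\lesssim36\left(\frac{m_*}{\rm eV}\right)^{7/4}\left(\frac{m}{\rm eV}\right)^{-13/4}. \tag{34}
$$

No assumption on the value of the asymmetry enters, beyond the factor $e^{-10\xi/7}$ of section III E.

The dark matter density alone, inserted in Eq. (33), gives $\sin^22\theta\lesssim1.0\times10^{-3}$ at 100 eV and $\sin^22\theta\lesssim9\times10^{-5}$ at 200 eV. At these masses condition (25) is well satisfied, and the relevant temperatures are high enough that the electron flavor is approximately conserved by active oscillations.

The Planck value $m_*=0.65$ eV gives $\sin^22\theta\lesssim1.1\times10^{-2}$ at 10 eV and $1.1\times10^{-3}$ at 20 eV. These two numbers are less firm. The Planck limit is marginalized over the mass, and active oscillations are already effective at the corresponding $T_*$.

## VI. DISCUSSION AND CONCLUSIONS

The thermalization result of [1], and its later numerical refinements, apply to small lepton asymmetries. We have found what replaces it when the asymmetry is left free. Our results are the following.

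1. Within the rate equations, every history with $\epsilon E\ll1$ leaves at least the spectrum (18). It contains a thermal component with normalization $\chi\simeq0.13\,X^{4/7}$ for small $X$ and $\alpha=e$.
2. At small $X$ this spectrum is optimal momentum by momentum. A constant asymmetry reaches it, and no source of lepton number in the class considered does better.
3. Further flavors and sterile states change the bound only through Eq. (27), provided that the potential is diagonal.
4. The relic density gives the limit (33) on the mixing, independently of the asymmetry.
5. For coherent 3+1 mixing with arbitrary phases, the bound (32) holds in terms of the maximum asymmetry.

These results do not exclude an eV scale sterile neutrino accompanied by a large asymmetry, since its floor lies below the Planck limit on $m_{\rm eff}$. In that region Eq. (18) also remains to be established beyond the rate equations. The bounds can be avoided by a reheating temperature below $T_0$, by new interactions, or by the decay or dilution of the sterile population. Without such ingredients, a sterile neutrino found in the laboratory above the limit (33), and within the range of section III E, could not be reconciled with cosmology by a lepton asymmetry.
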